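# Tight Bounds for Cache-Oblivious Three-Sided and Colored Range Reporting

Claude

*Autonomous unpublished manuscript*

**Abstract**

We consider *three-sided range reporting* in rank space: store $n$ points so that the $k$ points in a range $[x_1,x_2]\times(-\infty,y]$ can be reported. Larsen and Pagh achieved linear space and $O(1+k/B)$ I/Os for a known block size $B$. They asked whether this is possible under the indivisibility assumption, and whether it is possible cache-obliviously. We answer both questions.

The first answer is yes. For the second, we give a cache-oblivious data structure with $O(1+k/B)$ query I/Os and $O(n\lg^\varepsilon n)$ space, for any constant $\varepsilon>0$. The best previous space bound was $O(n\sqrt{\lg n}\lg\lg n)$, with $O(\lg_B n+k/B)$ query I/Os. We also prove that $n\lg^{\Omega(1)}n$ space is necessary, however the input is encoded. Such lower bounds were previously known only under indivisibility. More generally, with $O(ns)$ space and $(\lg\lg n)^2\le s\le\lg n$, the optimal query cost is $\Theta(\lg\lg n/\lg s+k/B)$. With linear space we achieve $O((\lg\lg n)^4+k/B)$ I/Os, and an additive term of $\Omega(\lg\lg n)$ is necessary.

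Finally, one-dimensional *colored range reporting* turns out to be strictly easier. We solve it cache-obliviously in linear space and $O(1+k/B)$ I/Os.

## 1 Introduction

Listing the documents that contain a word with a given prefix amounts to listing the distinct colors in an interval of an array. The usual solution is a reduction to three-sided range reporting [11]. Larsen and Pagh [14] used it to solve both problems optimally in external memory.

Their data structure is built for one block size, whereas a machine moves data in cache lines, pages and disk blocks at once. In this paper we determine how much space it takes to keep the optimal query cost for all block sizes simultaneously.

### 1.1 Model of Computation

Memory is an array of words of $w=\Theta(\lg n)$ bits, divided into blocks of $B$ words. An I/O moves one block to or from the cache, and computation is free. The cache is empty when a query starts, and holds at least a sufficiently large constant number of blocks. In the I/O model [4] the data structure knows $B$. In the *cache-oblivious* model [10] it does not, and its bounds must hold for every $B$.

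A *probe* reads $O(1)$ words, and a *segment* is a sequence of consecutive words. Scanning $p$ segments of total length $T$ costs $O(p+T/B)$ I/Os for every $B$.

**The indivisibility assumption.** Under this assumption, points are stored and moved as whole records. All our data structures store points in this way. The one for known $B$ also uses only comparisons, additions, subtractions and indirect addressing. The cache-oblivious ones use word operations in their search structures.

Our lower bound assumes nothing about the encoding. It holds for every deterministic data structure that outputs the coordinates of the points in the range.

### 1.2 Our contributions

Our bounds for three-sided queries are as follows.

| Model | Space | Query I/Os | Reference |
|---|---|---|---|
| known $B$, no indivisibility | $O(n)$ | $O(1+k/B)$ | [14] |
| known $B$, indivisibility | $O(n)$ | $O(1+k/B)$ | Theorem 1 |
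| cache-oblivious | $O(n\sqrt{\lg n}\lg\lg n)$ | $O(\lg_Bn+k/B)$ | [3] |
| cache-oblivious | $O(n\lg^\varepsilon n)$ | $O(1/\varepsilon+k/B)$ | Theorem 2 |
| cache-oblivious | $O(n)$ | $O((\lg\lg n)^4+k/B)$ | Theorem 3 |
| cache-oblivious, any encoding | $\Omega(n(\lg n)^{1/(64\alpha)})$ | $\alpha+O(k/B)$ | Theorem 4 |

The main result is the matching pair of Theorems 2 and 4, proved in Sections 2 and 3. The upper bound stores a few permutations of the input. Each is cut into horizontal rows that are only ever split as the $x$-range narrows, so one permutation serves all scales. The lower bound samples memory blocks at every block size, from small to large, and charges all sizes to a single entropy budget.

The trade-off is tight once the space is at least $n(\lg\lg n)^2$. Below that, our bounds on the additive term are only polynomially related.

In Section 4 we show that the colored range reporting bounds of [14] carry over to the cache-oblivious model with no loss (Theorem 5).

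**Notation.** Let $[n]=\{1,\dots,n\}$. Points lie in $[n]\times[n]$. By breaking ties and translating queries through arrays, we may assume that all $x$-coordinates and all $y$-coordinates are distinct. We assume that $n$ is large and, in Section 2, padded to a power of two. A *slab* of width $2^j$ is a nonempty set $((i-1)2^j,i2^j]\cap[n]$. We identify it with the points whose $x$-coordinates it contains. Finally, $\Lambda$ is the least power of two with $\Lambda\ge\lg^2n$.

### 1.3 Related work

For known $B$ and general coordinates, Arge et al. [5] obtained linear space and $O(\lg_Bn+k/B)$ I/Os. In rank space and under indivisibility, Nekrich [15] obtained $O(1+k/B)$ I/Os with $O(n\lg_B^2n)$ space, or linear space with an iterated logarithm in the query cost. Nekrich and Vitter [16] extended the colored result of [14] beyond rank space, again for known $B$.

In the cache-oblivious model, two-sided queries need only linear space [6]. For three-sided queries with $O(\lg_Bn+k/B)$ I/Os, Afshani and Zeh [3] reduced the space from $O(n\lg n)$ [6, 2] to $O(n\sqrt{\lg n}\lg\lg n)$. Their bound also covers three-dimensional dominance, which we do not treat. We know of no earlier linear space cache-oblivious structure for three-sided queries with a polylogarithmic additive term.

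Afshani, Hamilton and Zeh [1] proved that optimal queries require $n(\lg\lg n)^{\Omega(1)}$ space, and [3] raised this to $n\lg^{\Omega(1)}n$. Both proofs count copies of points, so they do not cover data structures that abandon indivisibility. Our recursive hard instance is in the spirit of theirs. Its analysis builds on the sampling arguments used for locally decodable codes [13] and cell-probe bounds [17].

## 2 Three-Sided Orthogonal Range Reporting

We begin with some tools, which already settle the case of known $B$. Section 2.2 reduces the cache-oblivious problem to narrow queries, and Section 2.3 solves those in two ways.

### 2.1 Preliminaries

We use Fusion Trees [9] and range minimum structures [7] as black boxes.

**Lemma 1** *In linear space and $O(1)$ probes one can find (a) the rank of a value among $\lg^{O(1)}n$ integers of $O(\lg n)$ bits, and (b) the position of the minimum in an interval of an array.*

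In (b), the quotients, remainders and logarithms of indices can be stored in arrays. Hence comparisons, additions, subtractions and indirect addressing suffice.

**Shallow cuttings.** The following sweep is that of Jørgensen and Larsen [12]. Take $m$ points with $x$-coordinates $1,\dots,m$ and a parameter $K$. Sweep upwards while maintaining a partition of $[m]$ into intervals, initially trivial. When an interval contains $2K$ swept points, store them as a *cell*, and cut the interval so that $K$ lie on each side. At the end, store the points of each remaining interval as a cell. There are at most $m/K$ cuts, so the cells have total size at most $3m$. We sort each cell by $x$ and build a range minimum structure on the times of the cuts.

Consider an interval $[x_1,x_2]$. If it contains no cut, one final cell holds all its points. Otherwise split it at its earliest cut $\gamma$. We treat the left part; the right is symmetric.

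If the left part contains no cut, a final cell again holds it. Otherwise let $\gamma'$ be its earliest cut. The interval split by $\gamma'$ ends at $\gamma$ and contains the left part. Its cell contains all points of the left part swept so far, and $K$ of these lie between $\gamma'$ and $\gamma$. This gives:

**Lemma 2** *Using $O(m)$ space and $O(1)$ probes, we can find at most two disjoint cells, each of size at most $2K$, that contain the $K$ lowest points of $[x_1,x_2]$ (all its points, if there are fewer).*

**Known block size.** Take $K=2B$. To answer a query, scan the two cells for $[x_1,x_2]$. If fewer than $K$ of their points are in the query range, those points are the whole answer. Otherwise split $[x_1,x_2]$ at their median $x$-coordinate and recurse on both parts. Each part has at least $B$ output points. So there are $O(1+k/B)$ calls, each costing $O(1)$ I/Os.

**Theorem 1** *In the I/O model with the indivisibility assumption, three-sided range reporting in rank space can be solved in linear space and $O(1+k/B)$ I/Os.*

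**Estimating the output size.** As in [2], a cache-oblivious query starts by estimating $k$. We must do so in $O(1)$ probes. Call a sequence of consecutive slabs of equal width a *run* if their number is a power of two. Any sequence of consecutive slabs of equal width is the union of two runs.

For every run of slabs of width $\Lambda$, store a Fusion Tree on the $y$-coordinates of its $2^i$th lowest points, $i=0,1,\dots$. This takes $O((n/\Lambda)\lg^2n)=O(n)$ space.

For every slab of width $\Lambda$, store a Fusion Tree on all its $y$-coordinates. For every run of single positions inside the slab, store the ranks within the slab of its $2^i$th lowest points. These ranks take $O(\lg^3\Lambda)$ bits, hence $O(1)$ words, per starting position.

The interval $[x_1,x_2]$ is a union of at most six stored runs. For each, $O(1)$ probes give its number of output points, rounded down to a power of two or to zero. If $z>0$ is the largest of these values, then $z\le k<12z$. Taking $K=16z$ gives:

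**Lemma 3** *Using $O(n)$ space and $O(1)$ probes, we can either determine that $k=0$ or find a power of two $K$ with $K/16\le k<K$.*

### 2.2 Data Structure

A *base query* consists of a power of two $K\le16n$ and a three-sided range that has fewer than $K$ points and lies within one slab of width $K\Lambda$. Suppose for now that we have a base data structure answering such queries.

**The Data Structure.** We store the base data structure and that of Lemma 3. For every power of two $K\le n/\Lambda$ and every run of slabs of width $K\Lambda$, we store the $K$ lowest points of the run in a segment.

**Query Algorithm.** Obtain $K$ from Lemma 3. Split $[x_1,x_2]$ into a sequence of whole slabs of width $K\Lambda$ and at most two end parts. The end parts are base queries. (If $K\Lambda>n$, the entire query is a base query.)

The whole slabs form the union of two runs. Each run has fewer than $K$ output points, so these are among its stored points. We scan and filter the two segments, using $x$-coordinates to report the overlap only once.

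**Analysis.** Each value of $K$ uses $O((n/(K\Lambda))\cdot\lg n\cdot K)=O(n/\lg n)$ space, and there are $O(\lg n)$ values. Since $K=O(k)$, we get:

**Lemma 4** *If base queries can be answered cache-obliviously in $S$ space and $O(\beta+K/B)$ I/Os, where $\beta\ge1$, then all three-sided queries can be answered cache-obliviously in $S+O(n)$ space and $O(\beta+k/B)$ I/Os.*

### 2.3 Base Data Structures

#### 2.3.1 Few Segments

Fix a positive integer $\alpha=O(\lg\lg n)$. We answer a base query from $O(\alpha)$ segments of total length $O(K)$.

**Small queries.** Store the points sorted by $x$. For every power of two $K<\Lambda^4$ and every run of at most $\Lambda$ slabs of width $K$, store the $K$ lowest points of the run. This takes $O(n\lg^2\Lambda)$ space. A base query with $K<\Lambda^4$ is answered from two runs and two segments of length at most $K$ in the sorted array.

**Rounding large queries.** For $K\ge\Lambda^4$, let $j$ be least with $\Lambda^j\ge K\Lambda$. Then $j\ge5$ and $\Lambda^{j-2}<K$, and the query lies in one slab $v$ of width $\Lambda^j$.

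Arrange the slabs of width $\Lambda^j$ in two forests according to the parity of $j$, for $j$ from 3 up to the largest value needed. For $j\ge5$, the children of a slab are the slabs of width $\Lambda^{j-2}$ inside it. For such a slab $v$, let $G(v)$ consist of $n$ and the $y$-coordinate of every $\Lambda^{j-2}$th point of $v$, counted from below.

Round $y$ up to a value $\theta\in G(v)$, and round $[x_1,x_2]$ outwards to whole children of $v$. The rounded range has at most $K+3\Lambda^{j-2}<4K$ points. We will partition it into at most $\alpha$ segments.

**Heights and labels.** The sets $G$ along a root-to-leaf path contain at most $T=(\Lambda^2+1)\lg n=O(\lg^5n)$ values. Let $\lambda=\lfloor T^{1/\alpha}\rfloor+1$. We insert these values one at a time, ignoring repetitions, into a labeled B-tree. Each slab continues from its own copy of the state reached by its parent.

Every value has a *height* and a *label* in $[2\lambda+1]$. Let $\Theta_h$ be the set of values of height at least $h$. An *$h$-group* consists of the values of height exactly $h$ between two consecutive elements of $\Theta_{h+1}\cup\{\pm\infty\}$. We keep the labels within each group distinct, as follows:

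1. A new value gets height 0 and a label unused in its group.
2. Whenever an $h$-group reaches size $2\lambda+1$, its median gets height $h+1$ and a label unused in its new group. The other values keep their labels and form two groups of size $\lambda$.

Once $\Theta_{h+1}$ is nonempty, every $h$-group has at least $\lambda$ values. Hence $|\Theta_h|\ge\lambda|\Theta_{h+1}|$. Since $T<\lambda^\alpha$, the set $\Theta_\alpha$ stays empty.

For $0\le h<\alpha$ and $\ell\in[2\lambda+1]$, define, in the state reached by $v$,
$$\Gamma_{h,\ell}(v)=\Theta_{h+1}\cup\{\text{values of height $h$ and label $\ell$}\}.$$
A value of height $h$ changes its label only by entering $\Theta_{h+1}$, which it never leaves. Therefore $\Gamma_{h,\ell}(v)\subseteq\Gamma_{h,\ell}(u)$ for every child $u$ of $v$.

**The Data Structure.** The set $\Gamma_{h,\ell}(v)$ cuts the $y$-axis into intervals, open below and closed above, which we call its *rows*. For each forest and each pair $(h,\ell)$ we store one permutation of the points.

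For a row $R$ of $v$, we lay out the points of $v$ in $R$ recursively. Visit the children $u$ from left to right, and for each of them lay out, one after another, the rows of $u$ contained in $R$. This is well defined because the rows of $u$ refine those of $v$. At leaves the order is arbitrary. The permutation concatenates these layouts over all rows of all roots. By construction, the points in one row of $v$ and in consecutive children of $v$ form a segment.

**Query Algorithm.** Work in the state reached by $v$. Put $\theta_0=\theta$, and let $\theta_{h+1}$ be the largest element of $\Theta_{h+1}\cup\{-\infty\}$ that is at most $\theta_h$. Then $\theta_\alpha=-\infty$.

If $\theta_{h+1}\ne\theta_h$, then $\theta_h$ has height $h$ and some label $\ell$, which is unique in its group. So $(\theta_{h+1},\theta_h]$ is a row of $\Gamma_{h,\ell}(v)$. Thus $(-\infty,\theta]$ is a disjoint union of at most $\alpha$ rows, and the rounded range is a disjoint union of at most $\alpha$ segments. We scan and filter them.

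To locate them, $v$ stores a Fusion Tree on $G(v)$. For each $\theta\in G(v)$ and each of its at most $\alpha$ rows, it also stores the addresses at which the children begin and end.

**Analysis.** The addresses take $O(\alpha\Lambda^4)$ words per slab of width at least $\Lambda^5$, hence $O(n)$ in total. There are $2\alpha(2\lambda+1)=O(\alpha\lg^{5/\alpha}n)$ permutations.

**Lemma 5** *Base queries can be answered cache-obliviously in $O(\alpha n\lg^{5/\alpha}n+n(\lg\lg n)^2)$ space and $O(\alpha+K/B)$ I/Os.*

For $(\lg\lg n)^2\le s\le\lg n$, choose $\alpha=\lceil10\lg\lg n/\lg s\rceil$. Then $\lg^{5/\alpha}n\le\sqrt s$ and $\alpha=O(\sqrt s)$. Lemma 4 now gives our main upper bound:

**Theorem 2** *For $(\lg\lg n)^2\le s\le\lg n$, there is a cache-oblivious data structure for three-sided range reporting in rank space with $O(ns)$ space and $O(\lg\lg n/\lg s+k/B)$ query I/Os. In particular, for every constant $\varepsilon>0$, space $O(n\lg^\varepsilon n)$ suffices for $O(1+k/B)$ I/Os.*

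For general coordinates, three searches in cache-oblivious search trees reduce a query to rank space. This gives $O(\lg_Bn+k/B)$ I/Os in $O(n\lg^\varepsilon n)$ space, improving the three-sided bound of [3] in its own setting.

#### 2.3.2 Linear Space

We now replace the many permutations by a single one. Its rows must be merged as slabs grow, and the difficulty is to keep the rounding errors from accumulating over $\lg n$ levels. We control them with the indexing pattern of Fenwick trees [8].

**Thresholds.** Consider the binary tree of slabs, with depths $1,\dots,L$, where $L=\lg n+1$ and the root has depth 1. Let $t=\Theta(\lg\lg n)$ be the number of binary digits of $L$. For $y\in[n+1]$ put
$$N_v(y)=|v|/\Lambda+|\{p\in v:y(p)<y\}|.$$
This quantity is additive over a partition of $v$ into slabs.

We choose a new set $G(v)$, containing $1$ and $n+1$, such that the least $y'\ge y$ in $G(v)$ always satisfies
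$$N_v(y')\le(1+1/t)N_v(y).\tag{1}$$
Start with $g=1$. As long as $g\le n$, take as the next element the largest $g'\le n+1$ with $N_v(g')\le(1+1/t)N_v(g+1)$. Every step but the last multiplies $N_v(g+1)$ by more than $1+1/t$. Since $|v|/\Lambda\le N_v\le2|v|$, we get $|G(v)|=O(t\lg\Lambda)=O(t^2)$.

Let $\operatorname{low}(d)$ be the largest power of two dividing $d$. For $v$ at depth $d$, let $\Gamma(v)=G(v)\cup\Gamma(u)$, where $u$ is the ancestor at depth $d-\operatorname{low}(d)$. If that depth is zero, let $\Gamma(v)=G(v)$. Then $|\Gamma(v)|=O(t^3)$.

**The Data Structure.** For a point $p$, put $\varphi_d(p)=y(p)$ for $d>L$. For $d\le L$, obtain $\varphi_d(p)$ by rounding $\varphi_{d+1}(p)$ down to $\Gamma(v)$, where $v$ is the slab of depth $d$ containing $p$. A *piece* of $v$ is a maximal nonempty set of its points with a common value of $\varphi_d$.

Every piece lies within one piece of the parent slab. So the pieces form a forest, and storing the points in depth-first order makes every piece a segment. Each slab of width at least $t^3$ stores the value, address and length of its $O(t^3)$ pieces, for $O(n)$ space in total. We also store the points sorted by $x$.

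**The rounding error.** Let $d^+=d+\operatorname{low}(d)$. Starting from any depth strictly between $d$ and $d^+$, repeatedly subtracting $\operatorname{low}$ leads to $d$. Hence the descendants of $v$ at those depths have threshold sets containing $\Gamma(v)$. Rounding down to a superset first does not change the result of rounding down to $\Gamma(v)$. So $\varphi_d(p)$ is simply $\varphi_{d^+}(p)$ rounded down to $\Gamma(v)$.

Let $E_v(y)=|\{p\in v:\varphi_d(p)<y\}|$. With $y'$ as in (1), the inequality $\varphi_d(p)<y$ implies $\varphi_{d^+}(p)<y'$. Thus $E_v(y)\le\sum_uE_u(y')$, where $u$ ranges over the descendants at depth $d^+$. If $d^+>L$, we have $E_v(y)\le N_v(y')$ instead.

The map $d\mapsto d^+$ at least doubles $\operatorname{low}(d)$, so it exceeds $L$ within $t$ steps. By (1) and induction on the number of steps,
$$E_v(y)\le(1+1/t)^tN_v(y)\le3N_v(y).\tag{2}$$

**Query Algorithm.** Let $K'$ be the least power of two that is at least $\max(K,t^3)$. Split the $x$-range of a base query into $O(\lg\Lambda)=O(t)$ disjoint slabs of width at least $K'$, and at most two intervals shorter than $K'$. Read the two intervals from the sorted array. In each slab, scan and filter all pieces of value at most $y$. Since $\varphi_d(p)\le y(p)$, no output point is missed.

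**Analysis.** We inspect $O(t^4)$ pieces. The slabs have total width at most $K\Lambda$ and fewer than $K$ output points. By (2), the scanned pieces have total size at most $3\sum_vN_v(y+1)\le6K$. The cost is therefore $O(t^4+K/B)$, and Lemma 4 yields:

**Theorem 3** *There is a linear space cache-oblivious data structure for three-sided range reporting in rank space with $O((\lg\lg n)^4+k/B)$ query I/Os.*

## 3 Lower bound

Consider a data structure of $S$ words that answers every query in at most $\alpha+ck/B$ I/Os, for every power of two $B$. Here $\alpha\ge1$ is an integer that may depend on $n$, and $c\ge1$ is a constant. The memory contents are an arbitrary function of the input. We even allow the query algorithm to know $B$ and to use an unbounded cache. Put
$$m=2\alpha,\quad\tau=16m,\quad\Delta=\lfloor(\lg n)^{1/(64\alpha)}\rfloor,\quad g=\lceil n^{1/8}\rceil,\quad\eta=\frac{\lg(g!)}{g}=\Theta(\lg n).$$

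We show that $S=\Omega(n\Delta)$. The memory determines the input, so $S=\Omega(n)$. We may therefore assume $\Delta\ge\max(2,128cw/\eta)$, since the right side is $O(1)$. In particular $\alpha\le\lg\lg n$. We may also assume $S\le n^2$.

### 3.1 The hard inputs

**The gadget.** Take a complete $\Delta$-ary tree with its root at depth 0 and its leaves at depth $\tau$. It has $D\le2\Delta^\tau\le2\sqrt{\lg n}$ non-root nodes. Place these on a $D\times D$ grid. Use left-to-right preorder for $x$ and right-to-left preorder for $y$. A node is weakly left of and below a leaf $\ell$ exactly when it lies on the path to $\ell$.

**Clusters.** A cluster of level 0 is a $g\times g$ square holding an arbitrary permutation of $g$ points. A cluster of level $j+1$ is a square holding $D$ clusters of level $j$, its *children*, arranged as in the gadget. A cluster $v$ of level $j$ thus has $|v|=gD^j$ points.

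Since $D^D\le n^{1/8}$, we can place clusters of level $D$ along the diagonal so that they hold $N\ge n/2$ points. The remaining points are fixed on the diagonal. There are $2^{\eta N}$ such inputs.

**Queries.** Let $U$ be a cluster of level $j+1$, and let $\ell$ be a leaf of its gadget. The query $(U,\ell)$ extends from the left side of $U$ to the right side of the child $\ell$, and up to the top of that child. It reports exactly the $\tau$ children on the path to $\ell$.

We run this query with the block size $B_j$, the power of two in $[32cgD^j,64cgD^j)$. It then reads at most $\alpha+\tau/32=m$ blocks.

**Removing adaptivity.** There are at most $2N/g$ queries. Listing the block addresses read by all of them takes $O((N/g)m\lg n)=o(N)$ bits. Fix the most common list, and let $X$ be uniform among the inputs that produce it. Then
$$H(X)\ge0.9\,\eta N.\tag{3}$$
Each query now has a fixed set of at most $m$ blocks whose contents determine its answer.

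Write $X_v$ for the part of the input in a cluster $v$, and similarly $X_V$ for a set of clusters. Write $M_F$ for the contents of a set $F$ of blocks.

### 3.2 Two entropy measures

Let $Z$ be any function of $X$. It represents the information revealed so far.

**Entropy left in the input.** Define
$$\mu_Z(v)=H(X_v\mid Z,\text{ all points to the left of }v).$$
This is at most $\eta|v|$, is additive over children, and can only decrease when more is revealed. For a set $V$ of disjoint clusters and any function $Y$ of $X$,
$$H(X_V\mid Z)\ge\sum_{v\in V}\mu_Z(v),\qquad\sum_{v\in V}\bigl(\mu_Z(v)-\mu_{Z,Y}(v)\bigr)\le H(Y).\tag{4}$$
The first inequality follows from the chain rule, since conditioning reduces entropy. For the second, the differences are nonnegative, and over all level-0 clusters they sum to $I(X;Y\mid Z)$.

Call $v$ *depleted* under $Z$ if $\mu_Z(v)<\eta|v|/2$.

**Entropy left in a sample.** Let $\rho=2/\Delta$. Let $F$ contain each block of size $B_j$ independently with probability $\rho$, and define
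$$\Phi_j(Z)=\mathbb E_F\,H(M_F\mid Z).$$
Clearly $0\le\Phi_j(Z)\le\rho Sw$.

Suppose a block of size $B_{j+1}$ consists of blocks of size $B_j$ with contents $Y_1,\dots,Y_r$. Let $J\subseteq[r]$ be sampled at rate $\rho$. For any random variable $W$, the chain rule gives
$$\mathbb E_J\,H(Y_J\mid W)\ge\sum_i\rho\,H(Y_i\mid Y_1,\dots,Y_{i-1},W)=\rho\,H(Y_1,\dots,Y_r\mid W).$$
Fix all other sampling choices, and let $W$ consist of $Z$ and the other sampled contents. The inequality says that replacing the coin of one large block by independent coins for its parts cannot decrease the expected entropy. Doing so for each large block in turn proves:

**Lemma 6** *For every $Z$, we have $\Phi_{j+1}(Z)\le\Phi_j(Z)$.*

### 3.3 One gadget

Let $U$ be a cluster of level $j+1$ with no depleted child. We identify its children with the nodes of the gadget and put $\kappa=\eta gD^j$. Every child then has $\mu_Z(v)\ge\kappa/2$. We look for information $Y$ of which a sample already contains a constant fraction.

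**Choosing a depth.** Let $Q(\ell)$ be the set of blocks read by the query $(U,\ell)$. For a block $\beta$, let $\pi(\beta)$ be the fraction of leaves $\ell$ with $\beta\in Q(\ell)$. Then $\sum_\beta\pi(\beta)\le m$. If $\pi(\beta)>0$, the *depth* of $\beta$ is the least integer $d\ge0$ with $\pi(\beta)\ge\Delta^{-d}$.

Let $P_i$ be the set of blocks of depth less than $i$. A block $\beta$ of depth $d$ contributes at most $2\Delta^{-d}\le2\pi(\beta)$ to the following sum, so
$$\sum_{i=1}^{\tau}|P_i|\Delta^{1-i}\le2m.$$

Call a leaf $\ell$ *bad* for $i$ if, for some $r\ge1$, at least $r$ blocks of $Q(\ell)$ have depth in $[i,i+r]$. Otherwise call it *good*.

A leaf is bad for at most $2m$ values of $i$. To see this, repeatedly take the smallest bad $i$ not yet covered, together with its interval $[i,i+r]$. These intervals are disjoint. Each contains at most $2r$ integers and the depths of at least $r$ blocks of $Q(\ell)$.

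Since $4m/\tau=1/4$, averaging gives an $i\in[\tau]$ such that $|P_i|\le\Delta^{i-1}/4$ and at most a quarter of the leaves are bad. Fix this $i$ and put $P=P_i$. Let $V$ be the set of gadget nodes of depth $i$ for which at least half of the descendant leaves are good. Then $\Delta^i/2\le|V|\le\Delta^i$.

**What we reveal.** Put $Y=(M_P,X_V)$. By our assumption on $\Delta$,
$$H(M_P)\le|P|B_jw\le16c(w/\eta)\Delta^{i-1}\kappa\le\Delta^i\kappa/8.$$
Hence $H(Y)\le2\Delta^i\kappa$. Moreover, (4) gives
$$\sum_{v\in V}\mu_{Z,M_P}(v)\ge\Delta^i\kappa/4-\Delta^i\kappa/8=\Delta^i\kappa/8.\tag{5}$$

**What a sample recovers.** Write $R(\ell)=Q(\ell)\setminus P$. Say that $F$ *recovers* $v\in V$ if $R(\ell)\subseteq F$ for some leaf $\ell$ descending from $v$. In that case $M_F$ and $M_P$ determine $X_v$. We bound the probability of this event by the second moment method.

Let $\ell,\ell'$ be independent uniform good leaves descending from $v$, and put
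$$\xi(F)=\mathbb E_\ell\bigl[\rho^{-|R(\ell)|}\,\mathbf 1\{R(\ell)\subseteq F\}\bigr].$$
Then $\mathbb E\,\xi=1$ and $\mathbb E\,\xi^2=\mathbb E_{\ell,\ell'}\,\rho^{-|R(\ell)\cap R(\ell')|}$.

Fix $\ell$ and list $R(\ell)$ as $\beta_1,\beta_2,\dots$ in order of depth. As $\ell$ is good, $\beta_r$ has depth greater than $i+r$, so $\pi(\beta_r)<\Delta^{-i-r}$. The leaf $\ell'$ is uniform in a set containing at least a $\Delta^{-i}/2$ fraction of all leaves. Therefore $\Pr[\beta_r\in R(\ell')]\le2\Delta^{-r}$.

If $r$ is the largest index with $\beta_r\in R(\ell')$, then the intersection has size at most $r$. Thus
$$\mathbb E\,\xi^2\le1+\sum_{r\ge1}2\Delta^{-r}\rho^{-r}=3.$$
By Cauchy–Schwarz, $\Pr[\xi>0]\ge1/3$. So each $v\in V$ is recovered with probability at least $1/3$.

**The loss of potential.** For a fixed $F$, let $V_F$ be the set of recovered nodes. Then
$$\begin{aligned}H(M_F\mid Z)-H(M_F\mid Z,Y)&\ge I(M_F;X_V\mid Z,M_P)\\&\ge H(X_{V_F}\mid Z,M_P)\ \ge\sum_{v\in V_F}\mu_{Z,M_P}(v).\end{aligned}$$
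By (5), the expectation of the last sum is at least $\Delta^i\kappa/24\ge H(Y)/48$. Also, revealing $Y$ depletes every node of $V$. We have shown:

**Lemma 7** *Suppose a cluster of level $j+1$ has no depleted child under $Z$. Then there is a function $Y$ of $X$ such that the cluster has a depleted child under $(Z,Y)$, and $\Phi_j(Z)-\Phi_j(Z,Y)\ge H(Y)/48$.*

### 3.4 All gadgets

Start with $Z$ constant, and visit the clusters of levels $1,\dots,D$ in order of increasing level. Whenever the current cluster has no depleted child, append the variable $Y$ of Lemma 7 to $Z$. By Lemma 6, passing to the next level does not increase the potential. The final $Z$ therefore satisfies
$$H(Z)\le\sum_Y H(Y)\le48\rho Sw.$$

Depleted clusters stay depleted, so every cluster of positive level now has a depleted child. A random descent from a cluster of level $D$ meets a depleted cluster with probability at least $1-(1-1/D)^D>0.6$. Hence the maximal depleted clusters contain at least $0.6N$ points, and $H(X\mid Z)\le0.7\eta N$.

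Together with (3), this gives $H(Z)\ge0.2\eta N$. Thus $S\ge\eta N\Delta/(480w)=\Omega(n\Delta)$.

**Theorem 4** *Let $c$ be a constant and $\alpha=\alpha(n)$ a positive integer. Every deterministic cache-oblivious data structure for three-sided range reporting in rank space with at most $\alpha+ck/B$ query I/Os uses $\Omega(n(\lg n)^{1/(64\alpha)})$ words, regardless of how it encodes the input. In particular, space $O(ns)$ with $s\ge2$ forces $\alpha=\Omega(\lg\lg n/\lg s)$.*

Theorem 2 is thus optimal throughout its range. The proof uses only block sizes between $n^{1/8}$ and $O(n^{1/4})$, where $\lg_Bn=O(1)$. So $n\lg^{\Omega(1)}n$ space is also necessary for $O(\lg_Bn+k/B)$ I/Os.

## 4 Colored range reporting

We are given sets of colors $C_1,C_2,\dots$ of total size $n$, where a color fits in a word. A query asks for the union of an interval of these sets. After concatenating the sets and translating the query through an array, we must report the $k\ge1$ distinct colors in an interval $[a,b]$ of an array of length $n$.

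Let $\operatorname{prev}(x)$ and $\operatorname{next}(x)$ be the previous and next positions with the color of $x$, or $0$ and $n+1$ if there are none. The answer corresponds to the points $(x,\operatorname{prev}(x))$ in $[a,b]\times(-\infty,a-1]$ [11], so Lemma 3 estimates $k$. For the reporting itself we use lists of first and last occurrences, as in [16], on a tree adapted to the colors.

**Phases.** The *phases* of level 0 are the single positions. For $1\le j\le\lceil\lg(16n)\rceil$, form the phases of level $j$ by merging those of level $j-1$ from left to right. Close a phase as soon as it has at least $2^j$ colors.

By induction, a phase of level $j$ has fewer than $2^{j+1}$ colors. Unless it is the last of its level, it has at least $2^j$. The phases form a tree with $O(n)$ nodes.

Let $\operatorname{first}(P)$ be the set of positions that are the first of their color in the phase $P$. A position that is first in its phase at one level is also first at all lower levels. Its *class* is the highest such level. The record of a position $x$ holds $x$, its color, its class, $\operatorname{prev}(x)$ and $\operatorname{next}(x)$.

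**Sharing the lists.** We store all sets $\operatorname{first}(P)$ in linear space, using a charging argument like those of [6] and [14, Section 4]. Define lists $W(P)\supseteq\operatorname{first}(P)$ bottom-up. At level 0, let $W(P)=P$. At higher levels, let $W'$ be the concatenation of the lists of the children of $P$.

1. If $|W'|\le2|\operatorname{first}(P)|$, put $W(P)=W'$.
2. Otherwise write $W'$ to memory and put $W(P)=\operatorname{first}(P)$.

Finally, write the list of the root. Every $W(P)$ is then a contiguous part of a written list, and has length at most $2|\operatorname{first}(P)|$. In case 2, more than half of the written positions are dropped, and a dropped position never returns. So at most $2n$ records are written. We store the last occurrences in the same way.

**Support structures.** For each class $i$, we build the structure of Lemma 2 with parameter $2^{i+5}$ on the points $(x,\operatorname{prev}(x))$ of that class. Here $x$ is replaced by its rank in the class, and ties in $y$ are broken arbitrarily. The classes are disjoint, so this takes $O(n)$ space.

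Each phase stores its endpoints and the locations of its two lists. For each level, bit vectors mark the phase starts and the members of that class, with a running count for each word. They take $O(n/\lg n)$ words per level. In $O(1)$ probes they give the phase containing a position, or the rank of a position within a class.

**Queries.** Obtain $K=2^j$ from Lemma 3 and put $j'=\max(0,j-5)$. Let $P$ be the phase of level $j'$ containing $a$, and let $e$ be its last position. Then $e\le b$. This is clear if $j'=0$. Otherwise $P$ has fewer than $2^{j'+1}=K/16\le k$ colors, so it cannot contain $[a,b]$.

First scan the list of last occurrences of $P$, and report the records with $x\ge a$ and $\operatorname{next}(x)>e$. This gives each color of $[a,e]$ once.

The other colors correspond one-to-one to the positions $x\in(e,b]$ with $\operatorname{prev}(x)<a$. Such a position is first in its phase of level $j'$, so its class is at least $j'$. There are two cases:

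1. *Class at least $j$.* Since $k<2^j$, the interval $[a,b]$ meets at most two phases of level $j$. Their lists $W$ contain all these positions.
2. *Class $i$ with $j'\le i<j$.* The desired positions are the lowest points of class $i$ in $(e,b]$, and there are fewer than $K\le2^{i+5}$ of them. Two cells from Lemma 2 contain them.

We scan these segments and filter by position, class and $\operatorname{prev}$, so that every color is reported exactly once. In all we use $O(1)$ probes and $O(1)$ segments of total length $O(K)=O(k)$.

**Theorem 5** *There is a linear space cache-oblivious data structure for one-dimensional colored range reporting in rank space with $O(1+k/B)$ query I/Os.*

## 5 Open problems

For three-sided queries in linear space, the optimal additive term lies between $\lg\lg n$ and $(\lg\lg n)^4$, and we have not closed this gap. We also do not know whether three-dimensional dominance reporting admits optimal cache-oblivious queries in $O(n\lg^\varepsilon n)$ space.

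## References

[1] P. Afshani, C. Hamilton, N. Zeh. Cache-oblivious range reporting with optimal queries requires superlinear space. SoCG 2009.

[2] P. Afshani, C. Hamilton, N. Zeh. A general approach for cache-oblivious range reporting and approximate range counting. SoCG 2009.

[3] P. Afshani, N. Zeh. Improved space bounds for cache-oblivious range reporting. SODA 2011.

[4] A. Aggarwal, J. S. Vitter. The input/output complexity of sorting and related problems. Commun. ACM, 1988.

[5] L. Arge, V. Samoladas, J. S. Vitter. On two-dimensional indexability and optimal range search indexing. PODS 1999.

[6] L. Arge, N. Zeh. Simple and semi-dynamic structures for cache-oblivious planar orthogonal range searching. SoCG 2006.

[7] M. A. Bender, M. Farach-Colton. The LCA problem revisited. LATIN 2000.

[8] P. M. Fenwick. A new data structure for cumulative frequency tables. Softw. Pract. Exper., 1994.

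[9] M. L. Fredman, D. E. Willard. Surpassing the information theoretic bound with fusion trees. J. Comput. Syst. Sci., 1993.

[10] M. Frigo, C. E. Leiserson, H. Prokop, S. Ramachandran. Cache-oblivious algorithms. FOCS 1999.

[11] P. Gupta, R. Janardan, M. Smid. Further results on generalized intersection searching problems: counting, reporting, and dynamization. J. Algorithms, 1995.

[12] A. G. Jørgensen, K. G. Larsen. Range selection and median: tight cell probe lower bounds and adaptive data structures. SODA 2011.

[13] J. Katz, L. Trevisan. On the efficiency of local decoding procedures for error-correcting codes. STOC 2000.

[14] K. G. Larsen, R. Pagh. I/O-efficient data structures for colored range and prefix reporting. SODA 2012. arXiv:1104.3084.

[15] Y. Nekrich. External memory range reporting on a grid. ISAAC 2007.

[16] Y. Nekrich, J. S. Vitter. Optimal color range reporting in one dimension. ESA 2013. arXiv:1306.5029.

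[17] R. Panigrahy, K. Talwar, U. Wieder. Lower bounds on near neighbor search via metric expansion. FOCS 2010.
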